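\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Rb}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\ro}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Spectrality with arbitrary boundary functionals]{Spectrality of ordinary differential operators with arbitrary boundary functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find necessary and sufficient conditions for the eigenfunctions of an ordinary differential operator of any order $n$ to form an unconditional basis. The coefficients are summable, the boundary conditions are given by $n$ arbitrary functionals, and the location of the spectrum is not restricted. The criterion consists of a generalized Birkhoff regularity, a Carleson condition and a Muckenhoupt condition. It extends both Pavlov's theorem on bases of exponentials and the theory of two-point problems.

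The Muckenhoupt condition involves at most two rows of a transfer matrix. For $n\ge3$ the same condition for the whole matrix is not necessary. Generalized regularity alone gives completeness and an unconditional basis with parentheses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{The problem of spectrality.}
Let $D=-id/dx$, $n\ge1$, and
\[
l(y)=D^ny+Qy,\qquad Qy=\sum_{k=0}^{n-2}p_kD^ky,\qquad p_k\in L^1(0,1).
\]
Give the maximal domain $\cD=\{y\in W_1^n(0,1):l(y)\in L^2(0,1)\}$ the graph norm. Take \emph{any} $n$ linearly independent continuous functionals $U_j$ on $\cD$, and let $L$ be the operator in $L^2(0,1)$ defined by the boundary value problem (bvp)
\begin{equation}\label{bvp}
l(y)=\lambda y,\qquad U_j(y)=0,\quad j=0,\dots,n-1.
\end{equation}
We ask when the eigenfunctions (ef) of $L$ form an unconditional basis (UB), that is, when $L$ is similar to a normal operator.

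The question has two other forms. First, if $L$ is invertible, then
\begin{equation}\label{volt}
L^{-1}f=Vf+\sum_{j=0}^{n-1}(f,h_j)g_j ,
\end{equation}
where $V$ is the Volterra operator solving the Cauchy problem and the $g_j$ span $\ker l$. All $h_j\in L^2$ occur. For $n\ge2$ the operator $V$ is not dissipative. A.~M.~Minkin \cite{M2} proved that Birkhoff regularity is necessary for (UB) under two-point conditions, and pointed to the operators \eqref{volt} with non-dissipative $V$ as a much harder problem.

Second, we are asking for all Riesz bases $\{u_m\}$ made of solutions of $l(u_m)=\lambda_mu_m$. Indeed, for such a basis $\lambda_m\to\infty$, because $\cD$ is compactly embedded in $L^2$. For $\mu\notin\{\lambda_m\}$ the formula $Ku_m=u_m/(\lambda_m-\mu)$ defines a bounded right inverse of $l-\mu$. The coordinates of $y-K(l-\mu)y\in\ker(l-\mu)$ then serve as the $U_j$. For $n=1$ this is the Paley--Wiener problem on exponentials.

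Theorem \ref{main} answers the question for every bvp \eqref{bvp}, and it allows finitely many associated functions. With infinitely many of them we obtain a necessary condition and a sufficient condition for bases with parentheses (Theorem \ref{reg}), but not a criterion. Operators \eqref{volt} with $g_j\notin\ker l$ are not considered.

\subsection{Paper outline.}
Section \ref{s-old} reviews earlier work and states the tools we borrow. Section \ref{s-green} introduces the normalized characteristic matrix, and Section \ref{s-main} states the results. Regularity is studied in Section \ref{s-reg}. Necessity is proved in Section \ref{s-nec}. Sufficiency rests on the two-weight estimate of Section \ref{s-w} and is completed in Section \ref{s-suf}. Section \ref{s-app} contains the proofs of the applications.

\subsection{Notations.}
\begin{itemize}
\item ev, cv and fss mean eigenvalue, characteristic value and fundamental system of solutions.
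\item $\|\cdot\|$ is the $L^2$ or operator norm, and $|\cdot|$ is the Euclidean norm of a vector or matrix. $R_\lambda=(L-\lambda)^{-1}$, and $B(z,h)$ is a disc.
\item $r$ is a large parameter. The positive constants $c,C$, and those implicit in $\asymp$ and $O(\cdot)$, do not depend on $r$.
\item $\ang\ro=1+|\Im\ro|$ and $P_{x,h}(s)=h/(h^2+(\Re s-x)^2)$.
\item A \emph{graph} is a curve $\Gamma=\{x+i\eta(x):x\in\Rb\}$ with $|\eta|\le1$ and Lipschitz constant at most $1$. Its part over $[r,2r]$ is $\Gamma_r$.
\item A measure $\nu$ has \emph{linear growth} if $\nu(B(z,h))\le Ch$ for all $z$ and all $h\ge1$.
\end{itemize}

\section{Exponentials and bvps.}\label{s-old}
\subsection{First order.}
For $n=1$ the ef are exponentials.
\begin{oldtheorem}[B.~S.~Pavlov \cite{Pa}; see \cite{HNP}]\label{A}
Let $\inf\Im\lambda_m>0$. Then $\{e^{i\lambda_mx}\}$ is an unconditional basis of $L^2(0,1)$ if and only if $\{\lambda_m\}$ is a Carleson sequence and is the zero set of an entire function $\varphi$ of exponential type, with indicator diagram of length $1$, such that $|\varphi|^2\in(A_2)$ on $\Rb$.
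\end{oldtheorem}
Minkin \cite{M1} removed the restriction on the spectrum, and Lyubarskii and Seip \cite{LS} gave another form of the result. For vector exponentials see \cite{AI}. Gubreev and his collaborators carried the method over to perturbations of dissipative Volterra operators and of their squares, using scalar and matrix $(A_2)$ weights \cite{Gu,GO,GV}. The paper \cite{M3} gives necessary conditions for rank one perturbations of Volterra operators connected with $C_0$-semigroups. It is explained in \cite{M2} why orders $n>2$ fall outside this scheme. For expansion theorems for operators like \eqref{volt} see Khromov \cite{Kh}.

\subsection{Higher order.}
For two-point conditions the following is known.
\begin{oldtheorem}[\cite{Ke,Mh,S1,M2}; see also \cite{SS}]\label{B}
Strong regularity implies \textup{(UB)}. Birkhoff regularity implies an unconditional basis with parentheses. Conversely, \textup{(UB)} implies Birkhoff regularity.
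\end{oldtheorem}
Shkalikov \cite{S2} extended the sufficiency to regular Stieltjes conditions. The school of Il'in found criteria for the Bessel inequality, and basis criteria in which the biorthogonal system is assumed to solve the adjoint equation; see \cite{Bu,Ku}. For general functionals that assumption fails. Sums like the one in (C2) below come from this school.

\subsection{Tools.}
We use the Carleson embedding theorem, the Hardy--Littlewood maximal theorem and three further facts.

(T1) If $W$ is a matrix $(A_2)$ weight and $\mathcal C$ is the Cauchy singular integral on a graph, then $\|W^{1/2}\mathcal CW^{-1/2}\|$ is bounded in terms of the $(A_2)$ constant and the size of $W$. This follows from \cite{CMM} and \cite[Theorem 1.1]{NPTV}; for the line it is due to Treil and Volberg \cite{TV}. It applies to an arc as well, since the weight can be continued by reflections.

(T2) The Cauchy integral over an Ahlfors regular curve $\gamma$ maps $L^2(\gamma)$ to $L^2(\nu)$ if $\nu$ is a measure on $\Cb\setminus\gamma$ with $\nu(B(z,h))\le Ch$ for all $z$ and all $h>0$ (David \cite{Da}).

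(T3) Let $K$ be a compact subset of a domain $G$. Suppose $F$ is analytic in $rG$, $|F|\le C$ and $\max_{rK}|F|\ge c$. Then $F$ has $O(1)$ zeros in $rK$, and $|F|\ge c(\eps)$ at the points of $rK$ at distance $\ge\eps r$ from its zeros. This follows from the theorems of Montel and Hurwitz.

\section{Green's function.}\label{s-green}
\subsection{Two charts.}
For $\sigma=\pm1$ write $\lambda=\sigma\ro^n$. The two copies of the sector $\Sigma=\{|\arg\ro|\le\pi/2n\}$ cover the $\lambda$-plane. We usually suppress $\sigma$. Let $\omega_0,\dots,\omega_{n-1}$ be the roots of $\omega^n=\sigma$, the $d$ real ones first. Thus $d=1$ for odd $n$, and $d=1+\sigma$ for even $n$. For $a\in\Cb^n$ write $a=(a',a'')$ with $a'\in\Cb^d$. Put
\[
S^\pm=\{|\arg\ro|\le7\pi/8n,\ \pm\Im\ro\ge-2\}.
\]
In $S^\pm$ let $x_k=0$ if $\Im\omega_k>0$ or $\omega_k=\pm1$, and let $x_k=1$ otherwise. The functions $e_k(x,\ro)=e^{i\ro\omega_k(x-x_k)}$ are then bounded. We call them \emph{oscillating} for $k<d$ and \emph{boundary layers} for $k\ge d$. From now on $|\ro|\asymp r$.

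\subsection{Particular solution.}
For any choice of endpoints $x_k$ the operator
\begin{equation}\label{g0}
g^0f(x)=\frac{i}{n\lambda}\sum_k\ro\omega_k\int_{x_k}^xe^{i\ro\omega_k(x-\xi)}f(\xi)\,d\xi
\end{equation}
is a right inverse of $D^n-\lambda$. With our choice and $\pm\Im\ro>0$, it is the compression to $(0,1)$ of the resolvent of $D^n$ in $L^2(\Rb)$. We have $\|D^jg^0f\|_\infty\le Cr^{j+1-n}\|f\|_1$ for $j<n$, so $Qg^0$ has norm $O(1/r)$ in $L^1$. Hence $g=g^0(I+Qg^0)^{-1}$ is a right inverse of $l-\lambda$, and the functions $\tilde z_k=e_k-gQe_k$ solve $l(y)=\lambda y$. They are analytic in $S^\pm$, and for $j<n$
\begin{equation}\label{g}
\|g\|\le \frac{Cr^{1-n}}{\ang\ro},\quad
\|D^j(g-g^0)f\|_\infty\le Cr^{j-n}\|f\|_1,\quad
\|D^j(\tilde z_k-e_k)\|_\infty\le Cr^{j-1}.
\end{equation}
When needed, a superscript $\pm$ indicates the region $S^\pm$.

\subsection{Canonical fss.}
We need boundary layers that are analytic across the real axis.
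\begin{lemma}
For $k\ge d$ there are solutions $z_k$, analytic for large $\ro$ in the whole of $\Sigma$, with $\|z_k-e_k\|_\infty\le C/r$.
\end{lemma}
\begin{proof}
Let $\Im\omega_k>0$; the other case is symmetric. In \eqref{g0} take $x_j=1$ for all $j<d$, and put $\varkappa=|\ro|\sin(\pi/2n)$. In $\Sigma$ every exponential in \eqref{g0} has modulus at most $e^{-\varkappa(x-\xi)}$, and $|e_k|\le e^{-\varkappa x}$. So the preceding construction works in $L^1(e^{\varkappa x}dx)$.
\end{proof}
For $k<d$ put $z_k=\tilde z_k$. Regard $Z=(z_0,\dots,z_{n-1})$, defined in $\Sigma\cap S^\pm$, as an operator from $\Cb^n$ to $L^2$. Define $\tilde Z$ in $S^\pm$ likewise. The following estimates hold for both.

Let $K_ru$ be the pair of functions $r\int_0^xu$ and $r\int_{1-x}^1u$ in $L^2(0,1/r)$. Then
\begin{equation}\label{ao}
\|Za\|_\infty\asymp r^{1/2}\|K_rZa\|\asymp|a|,\qquad
\|Za\|^2\asymp\frac{|a'|^2}{\ang\ro}+\frac{|a''|^2}{r}.
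\end{equation}
For the $e_k$, the first relations follow by rescaling from the linear independence of exponentials. The last is Minkin's almost orthogonality \cite[\S7.1]{M2}. Errors $O(1/r)$ in the sup norm affect none of them.

By \eqref{ao}, whenever two of our fss are defined for the same $\lambda$, the transition matrix and its inverse are bounded. Since $Z^+$ and $Z^-$ have the same boundary layers,
\begin{equation}\label{trans}
Z^+a=Z^-b\ \Longrightarrow\ |a'|\asymp|b'|\qquad(|\Im\ro|\le2).
\end{equation}

Let $\nu$ have linear growth and be carried by $|\ro|\asymp r$. The Carleson embedding theorem in the half-planes $\Im\ro\omega_k>-3$ gives
\begin{equation}\label{bes}
\int|Z(\ro)^*f|^2d\nu\le C\|f\|^2,\qquad
\Bigl\|\int Z\varphi\,d\nu\Bigr\|\le C\|\varphi\|_{L^2(\nu)}.
\end{equation}

\subsection{Normalized characteristic matrix.}
Introduce in $\cD$ the norms
\[
\|y\|_r^2=r\bigl(\|y\|^2+r^{-2n}\|l(y)\|^2\bigr).
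\]
Writing $y=g(l-\lambda)y+\tilde Za$ with $\lambda=ir^n$, we get from \eqref{g0}--\eqref{ao}
\begin{equation}\label{emb}
\|D^jy\|_\infty+r^{1/2}\|D^jy\|\le Cr^j\|y\|_r,\qquad j<n.
\end{equation}
Choose a basis of $\operatorname{span}\{U_j\}$ that is orthonormal for the norm dual to $\|\cdot\|_r$. It defines a coisometry $\mathbf U_r:(\cD,\|\cdot\|_r)\to\Cb^n$. This replaces the classical division of a condition of order $j$ by $\ro^j$. Put
\[
\Delta_r(\ro)=\mathbf U_rZ(\ro),\qquad \tilde\Delta_r(\ro)=\mathbf U_r\tilde Z(\ro).
\]
Replacing $r$ by $r'\asymp r$ multiplies these on the left by a bounded matrix with bounded inverse. For both matrices the last $n-d$ columns are bounded, and
\begin{equation}\label{L2}
|\Delta_r(\ro)|^2\le Cr/\ang\ro,\qquad\int|\Delta_r|^2d\nu\le Cr.
\end{equation}
The second bound holds because $\|\int Z\varphi\,d\nu\|_r\le Cr^{1/2}\|\varphi\|_{L^2(\nu)}$ by \eqref{bes}.

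If $\det\Delta_r(\ro)\ne0$, then $R_\lambda$ exists and is compact, and
\begin{equation}\label{res}
R_\lambda f=gf-\ro^{1-n}Z(\ro)a(\ro),\qquad a=\Delta_r^{-1}H,\quad H=\ro^{n-1}\mathbf U_rgf.
\end{equation}
The vector $a(\ro)$ does not depend on $r$. By \eqref{g},
\begin{equation}\label{H}
|H(\ro)|\le Cr^{1/2}\|f\|/\ang\ro.
\end{equation}

Near the real axis $Z$ and $\Delta_r$ refer to $S^+$ unless stated otherwise. Let $\Psi_r$ consist of the first $d$ rows of $\Delta_r^{-1}$. The $d\times n$ matrix
\[
\boxed{T(s,t)=\Psi_r(s)\Delta_r(t)}
\]
is the oscillating part of the transfer matrix $\Delta_r(s)^{-1}\Delta_r(t)$. It does not depend on the normalization, so it can be computed from the original matrix $[U_j(z_k)]$.

\section{Main results.}\label{s-main}
\subsection{The conditions.}
\begin{definition}
The bvp \eqref{bvp} is \emph{regular} if, for $\sigma=1$ and both signs,
\begin{equation}\tag{R}
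\liminf_{r\to\infty}\ \max_{r\le t\le2r}\bigl|\det\Delta_r(te^{\pm i\pi/2n})\bigr|>0 .
\end{equation}
\end{definition}
These points lie on the imaginary $\lambda$-axis, so the same then holds for $\sigma=-1$. The definition is modelled on the limit form of the regularity determinants in \cite{M2}.

Suppose that $L$ has a nonempty resolvent set. Choose a normalized basis in each root subspace, and let $\{u_m\}$ be the union of these bases. Write the corresponding ev as $\lambda_m=\pm\ro_m^n$ with cv $\ro_m\in\Sigma$. The \emph{Carleson condition} (C) has three parts:
\begin{gather}
\sum_{|\ro_m-x|\le h}\ang{\ro_m}\le Ch\qquad(x\in\Rb,\ h\ge1),\tag{C1}\\
\sum_{|\ro_m|\le r}\|u_m\|_\infty^2\le Cr\qquad(r\ge1),\tag{C2}\\
\inf_{m_1<\dots<m_N}\det\bigl[(u_{m_i},u_{m_j})\bigr]_{i,j=1}^N>0\quad\text{for each fixed }N.\tag{C3}
\end{gather}
The last one is a separation condition. No uniformity in $N$ is required.

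A graph is \emph{admissible} if it lies at a positive distance from the cv. Under (C1) such graphs exist. Indeed, each box $[j,j+1]\times[-2,2]$ contains at most $N$ cv, so their real parts miss an interval $I_j\subset[j,j+1]$ of length $1/(N+1)$. Let $\eta$ be linear on the middle thirds of the $I_j$. Between them let it be a constant in $[0,1/(3N+3)]$, chosen away from the imaginary parts of the nearby cv.

For a matrix kernel $k$ on $\Gamma_r\times\Gamma_r$ put
\[
[k]_r^2=\sup_{x\in\Rb,\,h>0}\int_{\Gamma_r}\int_{\Gamma_r}|k(s,t)|^2P_{x,h}(s)P_{x,h}(t)\,|ds|\,|dt|.
\]
The \emph{Muckenhoupt condition} on $\Gamma$ is
\begin{equation}\tag{A}
\limsup_{r\to\infty}\,[T]_r<\infty\quad\text{in each chart with }d>0.
\end{equation}

\subsection{Main theorem.}
\begin{theorem}\label{main}
Suppose that $L$ has a nonempty resolvent set and that all but finitely many $u_m$ are eigenfunctions. Then $\{u_m\}$ is an unconditional basis of $L^2(0,1)$ if and only if \textup{(R)} and \textup{(C)} hold and \textup{(A)} holds on some admissible graph. In that case \textup{(A)} holds on every admissible graph.
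\end{theorem}
In particular, $L$ is similar to a normal operator exactly when it has no associated functions and satisfies (R), (C), (A), with orthonormal bases taken in the eigenspaces. Neither completeness nor any property of the biorthogonal system is assumed.

For $n=1$ we have $T(s,t)=\varphi(t)/\varphi(s)$, where $\varphi$ is the generating function. Then (C) is the Carleson condition, while (R) and (A) together replace the two conditions on $\varphi$ in Theorem \ref{A}. For strongly regular two-point problems, $\Delta_r^{\pm1}$ are bounded on $\Gamma_r$, so (A) is automatic.

\subsection{Regularity and parentheses.}
By a \emph{basis with parentheses} we mean a Riesz basis of finite-dimensional $L$-invariant subspaces of the domain of $L$, the resolvent set being nonempty.
\begin{theorem}\label{reg}
\textup{(a)} Condition \textup{(R)} holds if and only if, for all large $r$, each of the segments $\pm i[r^n,(2r)^n]$ contains a point where $\|R_\lambda\|\le C/|\lambda|$.

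\textup{(b)} If \textup{(R)} holds, the root functions are complete. Moreover, there are $t_k\asymp2^k$ such that the circles $|\lambda|=t_k^n$ divide them into a basis with parentheses.

\textup{(c)} If $L$ has a basis with parentheses of bounded dimension, then \textup{(R)} holds.
\end{theorem}

\subsection{Stieltjes conditions.}
Consider conditions given by finite measures on $[0,1]$:
\begin{equation}\label{st}
U_j(y)=\int D^{m_j}y\,d\mu_j+\sum_{k<m_j}\int D^ky\,d\mu_{jk},\qquad m_j<n.
\end{equation}
Assume that for each $m$ the discrete parts of the measures $\mu_j$ with $m_j=m$ are linearly independent. Elimination brings every multipoint problem, with finitely or countably many points, to this form.
\begin{corollary}\label{cor}
For such conditions \textup{(R)} is equivalent to Birkhoff regularity of the endpoint atoms:
\[
\det\bigl[\omega_k^{m_j}\mu_j\{x_k\}\bigr]_{j,k=0}^{n-1}\ne0\quad\text{in }S^+\text{ and in }S^-\quad(\sigma=1).
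\]
Hence this regularity is necessary for a basis with parentheses of bounded dimension.
\end{corollary}
This is a converse to Shkalikov's theorem \cite{S2}.

\subsection{The full matrix weight.}
The theory of vector exponentials suggests asking that $\Delta_r\Delta_r^*$ be an $(A_2)$ weight. This gives the wrong answer.
\begin{theorem}\label{ex}
For every $n\ge3$ there is an operator $L$ with $l=D^n$ that is similar to a self-adjoint operator and has the following property. On every admissible graph, the $(A_2)$ constants of $\Delta_r\Delta_r^*$ on $\Gamma_r$ \textup{(}$\sigma=1$\textup{)} are unbounded as $r\to\infty$.
\end{theorem}

\section{Regularity.}\label{s-reg}
\subsection{Proof of Theorem \ref{reg}(a).}
On the segments in question $\Delta_r$ is bounded. So a lower bound for the determinant is equivalent to $|\Delta_r^{-1}|\le C$. This gives $\|R_\lambda\|\le Cr^{-n}$ by \eqref{res} and \eqref{H}.

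Conversely, let $\|R_\lambda\|\le Cr^{-n}$ and $v\in\Cb^n$. Take $y$ with $\mathbf U_ry=v$ and $\|y\|_r=|v|$. Then $y-R_\lambda(l-\lambda)y$ is a solution $Za$. It satisfies $\Delta_ra=v$ and $|a|\asymp\|Za\|_r\le C|v|$. \qed

\subsection{A Cauchy formula.}
\begin{lemma}\label{cauchy}
Let $\Gamma$ be a graph and $f\in L^2$. Put $H=H^+$ above $\Gamma$ and $H=H^-$ below it. There is $\varphi$ with $\|\varphi\|_{L^2(\Gamma_r)}\le C\|f\|$ such that
\[
H(\ro)=\int_{\Gamma_r}\frac{\Delta_r(t)\varphi(t)}{t-\ro}\,dt+O(r^{-1/2}\|f\|),\qquad \ro\in\Sigma\setminus\Gamma,\quad \tfrac54r\le|\ro|\le\tfrac74r .
\]
\end{lemma}
\begin{proof}
For $|\Im\ro|\le2$ define $\varphi$ by $\ro^{n-1}(g^+-g^-)f=2\pi iZ^+\varphi$. By \eqref{g0}--\eqref{ao},
\begin{equation}\label{jump}
H^+-H^-=2\pi i\Delta_r\varphi,\qquad
|\varphi(\ro)|\le C\sum_{k<d}\Bigl|\int_0^1e^{-i\ro\omega_k\xi}f\,d\xi\Bigr|+\frac Cr\|f\|.
\end{equation}
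So $\|\varphi\|_{L^2(\Gamma_r)}\le C\|f\|$. The difference $F$ between $H$ and the Cauchy integral is analytic across the interior of $\Gamma_r$. By \eqref{L2} and \eqref{H},
\[
|F(\ro)|\le Cr^{1/2}\|f\|/\dist(\ro,\Gamma).
\]
This suffices if $|\Im\ro|\ge\eps r$, where $\eps$ is small and fixed. Otherwise take the square with centre $\Re\ro$ and side $4\eps r$. Let $\Gamma$ meet its vertical sides at $\alpha$ and $\beta$. The function $(\zeta-\alpha)(\zeta-\beta)F(\zeta)$ is $O(r^{3/2}\|f\|)$ on the boundary of the square, and the maximum principle finishes the proof.
\end{proof}

\subsection{Good circles.}
\begin{lemma}\label{good}
Assume \textup{(R)}. There is a set $X_r\subset[\frac54r,\frac74r]$ of measure at least $r/4$ such that for $t\in X_r$, on each of the four arcs $\gamma=\{|\ro|=t,\ 0\le\pm\arg\ro\le\pi/2n\}$, $\sigma=\pm1$,
\begin{equation}\label{arc}
|\Delta_r^\pm|+|(\Delta_r^\pm)^{-1}|\le C,\qquad\int_\gamma|H^\pm|^2|d\ro|\le C\|f\|^2\quad(f\in L^2).
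\end{equation}
Moreover, for any graph, $|\Delta_r^{-1}|\le C$ on a subset of $\Gamma_r$ of length at least $r/4$.
\end{lemma}
\begin{proof}
It is enough to treat one upper arc, showing that the proportion of bad $t$ tends to $0$ as $C\to\infty$. In the first bound we may replace $\Delta_r$ by $\tilde\Delta_r$. Use the variable $w=u+iv=\log(\ro/r)$ and the rectangles
\[
G=(-2,2)\times(0,\tfrac{3\pi}{4n}),\quad G'=(-1,1)\times(0,\tfrac{5\pi}{8n}),\quad G''=[0,\log2]\times(0,\tfrac\pi{2n}].
\]
Let $\mathcal G$ be the Green function of $G$ and $\mathfrak m_w$ its harmonic measure. Let $w_j=u_j+iv_j$ be the zeros of $\delta=\det\tilde\Delta_r$ in $G$, and put $\psi=\log^+|\tilde\Delta_r|+\log^+|1/\delta|$. By subharmonicity and the Poisson--Jensen formula,
\begin{equation}\label{PJ}
\psi(w)\le\int_{\partial G}\psi\,d\mathfrak m_w+\sum_j\mathcal G(w,w_j).
\end{equation}
By (R), $|\delta(w_0)|\ge c$ at a point $w_0$ of the top side of $G''$. By \eqref{L2}, $\int\log^+|\tilde\Delta_r|\,d\mathfrak m_{w_0}\le C$. The Poisson--Jensen formula at $w_0$ now shows that the right side of \eqref{PJ} is $O(1)$ for $w=w_0$.

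The boundary points and zeros outside $\overline{G'}$ contribute to \eqref{PJ} a positive harmonic function in $G'$ that vanishes on the bottom side. On $G''$ it is at most a constant times its value at $w_0$. For the remaining terms we majorize by the kernels of the half-plane. The bound at $w_0$ shows that the measure
\[
\mu=\psi\,du|_{[-1,1]}+\sum_{w_j\in\overline{G'}}v_j\delta_{u_j}
\]
has mass $O(1)$. Considering separately $|w-w_j|\ge v_j/2$ and $|w-w_j|<v_j/2$, we get
\[
\log\Bigl|\frac{w-\bar w_j}{w-w_j}\Bigr|\le\frac{18\,v_jv}{|w-u_j|^2}+\log^+\frac{3v_j}{|u-u_j|}.
\]
Thus on $G''$
\[
\psi(u+iv)\le C+C\,M\mu(u)+\sum_{w_j\in\overline{G'}}\log^+\frac{3v_j}{|u-u_j|},
\]
where $M$ is the maximal operator. The last sum has integral $O(1)$. The weak type of $M$ proves the first bound in \eqref{arc}.

The same proof, with $w=\log((\ro+i)/r)$, works for arcs centred at $-i$. These arcs meet $\Gamma_r$, which proves the last assertion of the lemma.

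By \eqref{L2} we may also require $M(|\Delta_r|^2\mathbf 1_{[r,2r]})(t)\le C$. Apply Lemma \ref{cauchy} with $\Gamma=\Rb$. For $j\in\mathbb Z$ let $\varphi_j$ be the $L^2$ norm of $\varphi$ on $2^j\le|s-t|<2^{j+1}$. If $\ro\in\gamma$ and $|\ro-t|\asymp2^i$, the Cauchy integral is at most
\[
C\sum_j\frac{2^{j/2}\varphi_j}{2^i+2^j}\le C\,2^{-i/2}\sum_j2^{-|i-j|/2}\varphi_j .
\]
Young's inequality in $\ell^2$ gives the second bound in \eqref{arc}.
\end{proof}

\subsection{Proof of Theorem \ref{reg}(b).}
Choose $t_k\in X_{2^k}$ for $k\ge k_0$, and let $\Pi_k$ be the Riesz projector for $|\lambda|<t_k^n$. We claim that the operators
\[
-\frac1{2\pi i}\oint_{|\lambda|=t_k^n}(\lambda/t_k^n)^jR_\lambda\,d\lambda,\qquad j=0,\pm1,
\]
are uniformly bounded. Substitute \eqref{res}. The term $g^0$ gives the compression of a Fourier multiplier of modulus at most $1$. The term $g-g^0$ gives $O(1)$ by \eqref{g}. The last term gives $O(1)$ by \eqref{bes} and \eqref{arc}. This proves the claim, which says that
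\begin{equation}\label{BJ}
\|\Pi_k\|\le C,\quad\|L\Pi_k\|\le C2^{kn},\quad\|(L|\ker\Pi_k)^{-1}\|\le C2^{-kn}.
\end{equation}

Hence $\Pi_kf\to f$ on the domain of $L$. This domain is dense. Indeed, let $\lambda\to\infty$ along the points from (a). By the resolvent identity, every weak limit point of the bounded family $-\lambda R_\lambda f$ equals $f$. Therefore the spaces $\cH_{k_0}=\Pi_{k_0}L^2$ and $\cH_k=(\Pi_k-\Pi_{k-1})L^2$ span $L^2$.

Let $y\in\cH_j$ and $y'\in\cH_k$ be unit vectors, $j<k$. By \eqref{BJ}, $\|y\|_{2^j}\le C2^{j/2}$, and $y'=l(w)$ with $\|w\|_{2^k}\le C2^{k(1/2-n)}$. One integration by parts and \eqref{emb} give
\begin{equation}\label{off}
|(y',y)|\le(2\|D^{n-1}w\|_\infty+\|Qw\|_1)\|y\|_\infty+\|D^{n-1}w\|\|Dy\|\le C2^{-(k-j)/2}.
\end{equation}
(For $n=1$ use $Dy=l(y)$.) So $\|\sum y_k\|^2\le C\sum\|y_k\|^2$ for $y_k\in\cH_k$.

For the opposite inequality we use the IMS localization identity from the theory of Schr\"odinger operators. Let $\mu$ be the least eigenvalue of the form $\|\sum y_k\|^2$ on the orthogonal sum of finitely many $\cH_k$. Take an eigenvector with $\max\|y_k\|=\|y_p\|=1$, and put $\chi_k=(1-|k-p|/N)_+$. Since $\sum_j(y_j,y_k)=\mu\|y_k\|^2$, we have by \eqref{off}
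\[
\Bigl\|\sum\chi_ky_k\Bigr\|^2=\mu\sum\chi_k^2\|y_k\|^2-\frac12\sum_{j,k}(\chi_j-\chi_k)^2\Re(y_j,y_k)\le2N\mu+\frac CN .
\]
The left side is at least $c$, because the projectors onto the $\cH_p$ are uniformly bounded. A large fixed $N$ gives $\mu\ge c/4N$. \qed

\section{Necessity.}\label{s-nec}
\subsection{Distribution of cv.}
Condition (C3) clearly holds for a Riesz basis.
\begin{lemma}\label{carl}
A system of normalized ef that obeys the Bessel inequality satisfies \textup{(C1)} and \textup{(C2)}.
\end{lemma}
\begin{proof}
We may discard finitely many terms and write $u_m=Z(\ro_m)a_m$. By symmetry consider only $\Im\ro_m\ge0$, in one chart. The Hilbert--Schmidt norm of $K_r$ equals $1$, so $\sum\|K_ru_m\|^2\le C$. By \eqref{ao},
\begin{equation}\label{am}
\sum_{|\ro_m|\asymp r}|a_m|^2\le Cr .
\end{equation}
This proves (C2). Since $\ang{\ro_m}\le C|a_m|^2$, it also proves (C1) for $h\ge\eps x$.

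Now let $1\le h\le\eps x$, $r=x$ and $|\ro_m-x|\le h$. For $k<d$ put $f=e_k(\cdot,x+2ih)$. Direct integration gives $\|f\|^2\le1/h$, $|(e_k(\ro_m),f)|\ge c/h$, and $|(e_j(\ro_m),f)|\le C/r$ for $j\ne k$. So the $k$-th coordinate of $a_m$ has modulus at most $Ch|(u_m,f)|+Ch|a_m|/r$. The Bessel inequality and \eqref{am} give $\sum|a_m'|^2\le Ch$. Finally, $\ang{\ro_m}\le C|a'_m|^2+Ch|a_m|^2/r$ by \eqref{ao}. Summation gives (C1).
\end{proof}

\subsection{Proof of Theorem \ref{reg}(c).}
Let $\{E_m\}$ be the basis. From each $E_m$ that has a cv with $\ang\ro\asymp|\ro|\asymp r$ choose one corresponding ef. By \eqref{ao} and \eqref{am} there are $O(1)$ such $m$. So each segment in (a) contains a point $\lambda$ at distance at least $cr^n$ from the spectrum. It suffices to prove that $\|R_\lambda|E\|\le Cr^{-n}$ for every $E=E_m$.

Let $\zeta_1,\dots,\zeta_N$ be the ev of $L|E$, with multiplicity. Put $\mu=2\lambda$ and $\mathcal N=\ker(l-\mu)^N$. Let $g_\mu$ be the operator $g$ at $\mu$, and set
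\[
A=\prod_{j=1}^N\frac{\lambda-\mu}{\lambda-\zeta_j}\bigl(I+(\mu-\zeta_j)g_\mu\bigr),\qquad\|A\|\le C.
\]
Applying $(l-\mu)^N$ shows that $Ay\in\mathcal N$ for $y\in E$, and that $Az-z\in\mathcal N$ for $z\in\ker(l-\lambda)$.

The space $\mathcal N$ is spanned by the functions $r^j\partial_\ro^j\tilde z_k=r^j\partial_\ro^je_k+O(1/r)$, $j<N$, taken at $\mu$. After rescaling at each endpoint, these functions and the $e_k$ at $\lambda$ tend to a fixed linearly independent system of exponential monomials in $L^2(0,\infty)$. Thus $\dist(z,\mathcal N)\ge c\|z\|$, and therefore
\[
\|z-y\|\ge c\|A(z-y)\|\ge c\|z\|.
\]
For $f\in E$ apply this to $y=R_\lambda f$ and $z=y-gf$. We get $\|y\|\le C\|gf\|\le Cr^{-n}\|f\|$. \qed

\subsection{Necessity of (A).}
Let $\{u_m\}$ be an unconditional basis as in Theorem \ref{main}. We already have (R) and (C). Let $\Gamma$ be admissible, and write $\lambda_s=\sigma s^n$ and $R_s=R_{\lambda_s}$. Uniformly in $m$, we have $\int_{\Gamma_r}|\lambda_m-\lambda_s|^{-2}|ds|\le Cr^{2-2n}$. Expansion in the basis gives, as in \cite{Gu,M3},
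\begin{equation}\label{intres}
\int_{\Gamma_r}\|R_sf\|^2|ds|\le Cr^{2-2n}\|f\|^2 .
\end{equation}

It suffices to consider $x\in[r,2r]$ and $h\le\eps r$, since on $\Gamma_r$ every Poisson kernel is at most a constant times one of these. Put $z=x+i\eta(x)+ih$. On $\Gamma_r$ we have $|\lambda_t-\lambda_z|\asymp r^{n-1}(h+|\Re t-x|)$. For a unit vector $\varphi\in L^2(\Gamma_r;\Cb^n)$ put
\[
f_0=\int_{\Gamma_r} Z(t)\varphi(t)\,dt,\qquad f_1=\int_{\Gamma_r}\frac{Z(t)\varphi(t)}{\lambda_t-\lambda_z}\,dt .
\]
By \eqref{bes} and the Cauchy--Schwarz inequality, $\|f_0\|\le C$ and $\|f_1\|\le Cr^{1-n}\min(h^{-1},h^{-1/2})$.

Applying $\mathbf U_r$ and $l-\lambda_s$ to both sides verifies the identity
\[
Z(t)-Z(s)\Delta_r(s)^{-1}\Delta_r(t)=(\lambda_t-\lambda_s)R_sZ(t).
\]
It yields
\[
Z(s)\int_{\Gamma_r}\frac{\Delta_r(s)^{-1}\Delta_r(t)\varphi(t)}{(\lambda_s-\lambda_z)(\lambda_t-\lambda_z)}\,dt=\frac{f_1-R_sf_0}{\lambda_s-\lambda_z}+R_sf_1 .
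\]
By \eqref{intres}, the right side has norm $O(r^{2-2n}/h)$ in $L^2(\Gamma_r;L^2)$. Also $\|Z(s)a\|\ge c|a'|$ on $\Gamma_r$. So the operator with kernel $P_{x,h}(s)^{1/2}T(s,t)P_{x,h}(t)^{1/2}$ has norm $O(1)$. Its rank is at most $n$, so its Hilbert--Schmidt norm is $O(1)$ too. This is (A).

\section{A two-weight estimate.}\label{s-w}
\subsection{Kernels of finite rank.}
In general a two-weight Poisson condition does not imply that the Cauchy integral is bounded. We show that it does when the kernel differs from a one-weight kernel by polynomial factors. The statement is related to the Helson--Sarason theorem \cite{HS}, but we need uniform constants. The degree argument in the proof is a matrix version of the one behind the conformal barycentre of Douady and Earle \cite{DE}.

\begin{lemma}\label{key}
Let $\cV$ be a finite-dimensional space of continuous functions $\Gamma_r\to\Cb^d$, and put $\cV^-=\{v\in\cV:sv(s)\in\cV\}$. Suppose that $\dim\cV/\cV^-\le d$. Let $k$ be a continuous $d\times n$ kernel such that the columns of $k(\cdot,t)$ lie in $\cV$ and $k(t,t)=(I_d,0)$ for all $t$. Then the principal value operator with kernel $k(s,t)/(t-s)$ is bounded in $L^2(\Gamma_r)$, with a bound depending only on $n$, $\dim\cV$ and $[k]_r$.
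\end{lemma}
\begin{proof}
Since $|t-s|^2P_{x,h}(s)P_{x,h}(t)\le C$, every kernel $m$ satisfies
\begin{equation}\label{HS}
[(t-s)m]_r\le C\|m\|_{L^2(\Gamma_r\times\Gamma_r)}.
\end{equation}

We use induction on $\dim\cV$. If $\cV^-=0$, then $\dim\cV\le d$. As $k(t,t)$ has rank $d$, a basis of $\cV$ forms an invertible $d\times d$ matrix $F(s)$, and $k(s,t)=F(s)F(t)^{-1}(I_d,0)$. The $(A_2)$ constant of $F^*F$ is at most $C[k]_r^2$, so (T1) applies.

Let $\cV^-\ne0$. For $x\in\Rb$ and $h\ge0$ put
\[
z=x+i\eta(x)+ih,\qquad z^*=x+i\eta(x)-ih,\qquad b(s)=\frac{s-z}{s-z^*}.
\]
On $\Gamma$ we have $|s-z|\asymp|s-z^*|\asymp h+|\Re s-x|$. Compress multiplication by $b$ in $L^2(\Gamma_r)$ to $\cV^-$. The compression depends continuously on $x+ih$ in the closed upper half-plane and equals $I$ for $h=0$. If $x+ih=Re^{i\theta}$ and $R\to\infty$, it tends to $e^{2i\theta}I$ uniformly in $\theta$. So its determinant has winding number $\dim\cV^-\neq0$ along the boundary of a large half-disc, and vanishes inside. We obtain $x$, $h>0$ and a unit vector $e\in\cV^-$ with $be\perp\cV^-$.

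Define a functional on $\cV$ by
\[
\ell(v)=\frac{((b-1)v,be)}{\|be\|^2}.
\]
Since $b-1=-2ih/(s-z^*)$, we have
\[
\ell(e)=1,\qquad|\ell(v)|\le Ch\Bigl\|\frac v{s-z^*}\Bigr\|,\qquad\ell(sv)=z^*\ell(v)\quad(v\in\cV^-).
\]
Applying $\ell$ to each column, put
\[
m(s,t)=\frac{e(s)\,\ell(k(\cdot,t))}{t-z^*},\qquad k_1=k-(t-s)m .
\]
Then $\|m\|_{L^2}\le C[k]_r$, and so $[k_1]_r\le C[k]_r$ by \eqref{HS}. Clearly $k_1(t,t)=k(t,t)$. Since $\ell((t-s)e)=t-z^*$, the columns of $k_1(\cdot,t)$ lie in $\cV_1=\ker\ell$. Finally $\cV_1^-\supset\cV^-\cap\ker\ell$, so $\dim\cV_1/\cV_1^-\le d$. The induction hypothesis applies to $k_1$, and $m$ is a Hilbert--Schmidt kernel.
\end{proof}

\subsection{Removing the boundary layers.}
\begin{lemma}\label{Tb}
Assume \textup{(R)} and \textup{(A)}. Then the operators with kernel $T(s,t)/(t-s)$ in $L^2(\Gamma_r)$ are uniformly bounded.
\end{lemma}
\begin{proof}
Condition (A) with $x=h=r$ gives $\iint|T|^2\le Cr^2$. Restrict $t$ to the subset of $\Gamma_r$ given by Lemma \ref{good}. We obtain
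\begin{equation}\label{Psi}
\int_{\Gamma_r}|\Psi_r|^2|ds|\le Cr.
\end{equation}
If $d=n$, the lemma follows from (T1). Let $d<n$.

The last $n-d$ columns of $\Delta_r$ are analytic and bounded in $\Sigma$, on both sides of the real axis. At a point of $X_r$ one of their maximal minors has modulus at least $c$. After reordering the functionals, write these columns as $\binom{B_1}{B_2}$, with $\det B_2$ this minor. By (T3) there is a rectangle $G\subset\Sigma$ around $\Gamma_r$, with boundary at distance $\asymp r$ from $\Gamma_r$, such that $\det B_2$ has $O(1)$ zeros in $G$ and $|\det B_2|\ge c$ on $\partial G$. Let $q$ be the monic polynomial with these zeros. By the residue theorem,
\[
B_1B_2^{-1}=M_0+M_1\quad\text{in }G,
\]
where $qM_0$ is a polynomial of degree less than $\deg q$, and $M_1$ is the Cauchy integral over $\partial G$. In particular, $|M_1(s)-M_1(t)|\le C|s-t|/r$ on $\Gamma_r$.

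The matrix $\Psi_r$ annihilates $\binom{B_1}{B_2}$. If $F$ is its left $d\times d$ block, this means that
\[
\Psi_r=F\,(I,-M_0)\,Y,\qquad Y=\begin{pmatrix}I&-M_1\\0&I\end{pmatrix}.
\]
Put $k(s,t)=\Psi_r(s)Y(s)^{-1}Y(t)\Delta_r(t)$. Then $k(t,t)=(I_d,0)$ and
\[
\frac{|k(s,t)-T(s,t)|}{|t-s|}\le\frac Cr\,|\Psi_r(s)|\,|\Delta_r(t)|.
\]
The right side has $L^2$ norm $O(1)$ by \eqref{L2} and \eqref{Psi}. So $[k]_r\le C$ by \eqref{HS}, and it suffices to treat $k$ in place of $T$.

Let $\cV$ consist of those functions $Fp/q$ that extend continuously to $\Gamma_r$, where $p$ is a $\Cb^d$-valued polynomial of degree at most $\deg q$. Then $\dim\cV=O(1)$, and the columns of $k(\cdot,t)$ lie in $\cV$. The elements with $\deg p<\deg q$ belong to $\cV^-$, so $\dim\cV/\cV^-\le d$. Lemma \ref{key} applies.
\end{proof}

\section{Sufficiency.}\label{s-suf}
Assume (R), (C) and (A). By Theorem \ref{reg}(b) it remains to prove, uniformly for large $k$, that
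\begin{equation}\label{goal}
\|f\|^2\asymp\sum|f_m|^2\qquad\text{for }f=\sum f_mu_m\in\cH_k .
\end{equation}
Put $r=2^k$. All sums below are over $t_{k-1}<|\ro_m|<t_k$.

\subsection{Upper estimate.}
Write $u_m=Z(\ro_m)a_m=u_m'+u_m''$, where $u_m'=Z(\ro_m)(a_m',0)$. We use $Z^+$ above $\Gamma$ and $Z^-$ below it. By \eqref{ao} and (C2),
\begin{equation}\label{bl}
|a'_m|^2\le C\ang{\ro_m},\qquad\sum\|u_m''\|^2\le C.
\end{equation}
By (C1) the measure $\sum\ang{\ro_m}\delta_{\ro_m}$ has linear growth. Hence \eqref{bes} and \eqref{bl} give $\|\sum f_mu_m\|^2\le C\sum|f_m|^2$.

\subsection{Contour estimate.}
Take a chart with $d>0$. We treat the cv above $\Gamma$. The case below $\Gamma$ is the same, in view of \eqref{trans}. By (R) and (T3), applied to $\det\tilde\Delta_r$, there is $\theta\in[\pi/8n,\pi/4n]$ such that $|\Delta_r^{-1}|\le C$ for $\arg\ro=\theta$, $t_{k-1}\le|\ro|\le t_k$. Let
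\[
\Omega=\{\ro\text{ above }\Gamma:\ t_{k-1}<|\ro|<t_k,\ \arg\ro<\theta\}.
\]
For the vector $a(\ro)$ from \eqref{res} we claim that
\begin{equation}\label{bd}
\int_{\partial\Omega}|a'(\ro)|^2|d\ro|\le C\|f\|^2 .
\end{equation}
On the ray this follows from \eqref{H}. On the circular arcs it follows from \eqref{arc}, together with \eqref{jump} for the parts below the real axis. On $\Gamma$ we have $a'=\Psi_rH$. There we use Lemma \ref{cauchy}, the Plemelj formula, Lemma \ref{Tb} and \eqref{Psi}, for a bounded number of scales comparable with $r$.

By \eqref{res}, $a(\ro)$ has only simple poles in $\Omega$, and
\begin{equation}\label{resid}
\operatorname{res}_{\ro=\zeta}a(\ro)=\frac\sigma n\sum_{\ro_m=\zeta}f_ma_m .
\end{equation}

\subsection{Clusters.}
By (C1), each disc $B(\ro_m,\ang{\ro_m}/2)$ contains at most $N$ cv, where $N$ is fixed. So for a small fixed $\eps$, each component of the union of the discs $B(\ro_m,\eps\ang{\ro_m})$, $\ro_m\in\Omega$, consists of at most $N$ discs of comparable radii. Call the corresponding set $\kappa$ of indices a \emph{cluster}. Let $\gamma_\kappa$ be the boundary of the part of the component that lies in $\Omega$. By (C1), the total length of the $\gamma_\kappa$ in any disc of radius $h>0$ is $O(h)$.

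Consider the Blaschke product for the half-plane $\Im\ro>-2$,
\[
\mathcal B(\ro)=\prod_{\ro_m\in\Omega}\frac{\ro-\ro_m}{\ro-\bar\ro_m+4i}.
\]
In $\overline\Omega$ outside the discs, (C1) gives
\[
\log\frac1{|\mathcal B(\ro)|}\le C\sum\frac{\ang\ro\ang{\ro_m}}{|\ro-\bar\ro_m+4i|^2}\le C .
\]
The function $\mathcal Ba'$ is analytic in $\overline\Omega$. Cauchy's formula, (T2) and \eqref{bd} therefore give
\begin{equation}\label{cl}
\sum_\kappa\int_{\gamma_\kappa}|a'|^2|d\ro|\le C\|f\|^2 .
\end{equation}
By \eqref{resid},
\[
\sum_{m\in\kappa}f_mu_m'=\frac{\sigma n}{2\pi i}\oint_{\gamma_\kappa}Z(\ro)(a'(\ro),0)\,d\ro .
\]
For $m\in\kappa$ the contour has length $O(\ang{\ro_m})$, and on it $\|Z(a',0)\|^2\le C|a'|^2/\ang{\ro_m}$. Hence \eqref{cl} implies
\begin{equation}\label{osc}
\sum_\kappa\Bigl\|\sum_{m\in\kappa}f_mu'_m\Bigr\|^2\le C\|f\|^2 .
\end{equation}

\subsection{Completion of the proof.}
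By (C3) there is $c_0>0$ such that $\|\sum_{m\in\kappa}f_mu_m\|^2\ge c_0\sum_{m\in\kappa}|f_m|^2$ for all clusters. Call a cluster \emph{good} if $\sum_{m\in\kappa}\|u_m''\|^2\le c_0/4$. For a good cluster,
\[
\Bigl\|\sum_{m\in\kappa}f_mu'_m\Bigr\|^2\ge\frac{c_0}4\sum_{m\in\kappa}|f_m|^2 .
\]
Let $J$ be the union of the good clusters, on both sides of $\Gamma$ and in both charts. Then \eqref{osc} gives $\sum_{m\in J}|f_m|^2\le C\|f\|^2$.

Only $O(1)$ indices lie outside $J$. Indeed, the number of clusters that are not good is bounded by \eqref{bl}. So is the number of cv in a chart with $d=0$. The number of cv beyond the rays bounding the domains $\Omega$ is bounded by (C1). Now (C3) and the upper estimate give
\[
\sum_{m\notin J}|f_m|^2\le C\Bigl\|f-\sum_{m\in J}f_mu_m\Bigr\|^2\le C\|f\|^2 .
\]
This proves \eqref{goal} and Theorem \ref{main}. \qed

\section{Applications.}\label{s-app}
\subsection{Proof of Corollary \ref{cor}.}
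We claim that the functional $\sum\xi_jr^{-m_j}U_j$ has norm $\asymp|\xi|$ with respect to $\|\cdot\|_r$. The upper bound is \eqref{emb}.

For the lower bound fix $m<n$ and $b\in[0,1]$. Take $\psi\in C_0^\infty(\Rb)$ with $D^i\psi(0)=\delta_{im}$ for $i<n$. Put $y^0(x)=\psi(r(x-b))$ and $y=y^0-gQy^0$, with $\lambda=ir^n$. Then $(l-\lambda)y=(D^n-\lambda)y^0$ and $\|D^i(y-y^0)\|_\infty\le Cr^{i-1}$, so $\|y\|_r\le C$. By dominated convergence,
\[
r^{-m_j}U_j(y)\to\delta_{m_jm}\,\mu_j\{b\}.
\]
By the independence assumption, finitely many pairs $(m,b)$ give limit vectors that span $\Cb^n$. This proves the claim.

Consequently $|\det\Delta_r|\asymp|\det[\ro^{-m_j}U_j(\tilde z_k)]|$. On the rays $\arg\ro=\pm\pi/2n$ the entries tend to $\omega_k^{m_j}\mu_j\{x_k\}$, by \eqref{g} and dominated convergence. This proves the equivalence. The last assertion follows from Theorem \ref{reg}(c). \qed

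\subsection{Proof of Theorem \ref{ex}.}
Let $\omega=e^{2\pi i/n}$, so that $\Im\omega>0$, and let $\tau_m=2\pi m+\pi/2$ for $m\in\mathbb Z$. Put $\beta_m=\eps/j$ for $m=2^j$, $j\ge1$, and $\beta_m=0$ otherwise. The functions
\[
u_m=e^{i\tau_mx}+\beta_m|\tau_m|^{1/2}e^{i\omega\tau_mx}
\]
solve $D^nu_m=\tau_m^nu_m$. The sum of their squared distances from the orthonormal basis $\{e^{i\tau_mx}\}$ is $O(\eps^2)$. So for small $\eps$ they form a Riesz basis. As in the Introduction, this basis defines an operator $L$, which is similar to a self-adjoint one.

Suppose that the $(A_2)$ constants were bounded. The proof of \eqref{Psi} would then apply to all of $\Delta_r^{-1}$, and (T1) would give Lemma \ref{Tb} for the full transfer matrix. So \eqref{bd} and \eqref{cl} would hold with $a$ in place of $a'$. Take $f=u_m$. The contour around $\tau_m$ has length $O(1)$, so \eqref{resid} would give $|a_m|\le C$. But $|a_m|\ge\beta_m\tau_m^{1/2}\to\infty$ along $m=2^j$. \qed

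\end{document}
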